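# A short proof of the Korpalski–Plebanek theorem on extensions of compact lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korpalski and Plebanek proved that every separable compact line of weight at least $\operatorname{non}(\mathcal E)$ has a countable discrete extension with no bounded extension operator. We give a one-page proof by elementary counting. The same proof lowers $\operatorname{non}(\mathcal E)$ to the uniformity of the null-additive ideal, which is consistently smaller. We also give a short complete proof of their result that a finite extension constant is an odd integer.

## 1. Introduction

A *compact line* is a nonempty linearly ordered set that is compact in its order topology. A *countable discrete extension* of a compact space $K$ is a compact Hausdorff space $L\supseteq K$ such that $L\setminus K$ is a countably infinite set of isolated points. An *extension operator* is a bounded linear map $E:C(K)\to C(L)$ with $Ef|_K=f$ for all $f$. All functions are real-valued, and $w(K)$ denotes the weight of $K$.

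Let $\mathcal E$ be the family of subsets of $[0,1]$ that can be covered by countably many closed null sets. Let $\operatorname{non}(\mathcal E)$ be the least size of a subset of $[0,1]$ not in $\mathcal E$. This cardinal is uncountable. The main theorem of Korpalski and Plebanek [4] is the following.

**Theorem 1** ([4, Corollary 6.3]). *Every separable compact line $K$ with $w(K)\ge\operatorname{non}(\mathcal E)$ has a countable discrete extension $L$ admitting no extension operator $C(K)\to C(L)$.*

Their other principal result parallels a theorem of Corson and Lindenstrauss [3] on one-point compactifications of discrete spaces.

**Theorem 2** ([4, Theorem 3.4]). *Let $L$ be a countable discrete extension of any compact line $K$, and let $E:C(K)\to C(L)$ be an extension operator. Then there is an extension operator whose norm is an odd integer at most $\|E\|$. In particular, the infimum of the norms of extension operators is attained and is odd.*

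### Previous work

Marciszewski and Plebanek [5, §8] had obtained the conclusion of Theorem 1 when $2^{w(K)}>2^{\aleph_0}$. In the other direction, Avilés and Korpalski [1] proved that under $\mathrm{MA}(\kappa)$, every countable discrete extension of a separable compact line of weight $\kappa$ has an extension operator of norm at most $3$.

The only earlier proofs of Theorems 1 and 2 that I know are those of [4]. Numbering and comparisons here refer to its arXiv version of May 2023.

There, Theorem 1 is first translated by Stone duality into a problem about almost chains of sets and finitely additive measures. An example is built on a tree with growing branching, and is analysed by the Lebesgue density theorem and a parity count. The passage to an arbitrary $K$ is then indicated using a zero-dimensional subspace, a gluing construction and the Heath–Lutzer extension theorem. Theorem 2 is proved by case analysis for $\|E\|<5$ and sketched in general.

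### What is new

Our proof of Theorem 1 works directly on the given line and needs none of the machinery just listed. Its only cited ingredient is the classical description of separable compact lines, which [4] also uses.

> **Ostaszewski's representation** [6]. Every separable compact line is homeomorphic to a lexicographically ordered set $(F\times\{0\})\cup(X\times\{1\})$, where $F\subseteq[0,1]$ is closed and $X\subseteq F$.

We keep one idea from [4], which builds there on a construction of Marciszewski: an added point at which a chain of clopen sets alternates many times forces a large norm. The simplification comes from separating the line from the set witnessing $\operatorname{non}(\mathcal E)$. In [4] that set indexes the chain itself. We use it only to *colour* $X$, and we add a point for *every* local sign pattern on the colours. The alternation is then present by construction, so no density argument is needed to find it.

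Since the colourings are arbitrary, the proof gives more. A set $A\subseteq 2^\omega$ is *null-additive* if $A+N$ is null for every null $N\subseteq2^\omega$. Let $\operatorname{non}(\mathcal{NA})$ be the least size of a set that is not null-additive.

**Theorem 3.** *Theorem 1 holds with $\operatorname{non}(\mathcal{NA})$ in place of $\operatorname{non}(\mathcal E)$.*

One always has $\aleph_1\le\operatorname{non}(\mathcal{NA})\le\operatorname{non}(\mathcal E)$, and the second inequality is strict in the Hechler model; see [2, §1]. To my knowledge Theorem 3 is new.

Section 2 is the entire proof of Theorem 1. Section 3 deduces Theorem 3 from the same argument. Section 4 is independent and proves Theorem 2 for all norms at once, by rounding measures to integer values.

## 2. Proof of Theorem 1

**Coordinates.** Write $K=(F\times\{0\})\cup(X\times\{1\})$ as above. Consider the compact space
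$$
Z=\bigl\{(t,u,\varepsilon)\in F\times\{-1,1\}^X\times[0,1]\;:\;(x-t)\,u(x)\ge-\varepsilon\ \text{ for all }x\in X\bigr\}.
$$
The condition says that $u(x)$ is the sign of $x-t$ when $|x-t|>\varepsilon$, and is unrestricted otherwise. Write $e_x(t,u,\varepsilon)=u(x)$ for the coordinate functions.

We identify $K$ with the level $\varepsilon=0$ of $Z$. To do so, send $(t,i)$ to $(t,u,0)$, where $u(x)=1$ if $(t,i)\le(x,0)$ and $u(x)=-1$ if $(t,i)\ge(x,1)$. This is a continuous bijection onto that level, hence a homeomorphism.

In particular $w(K)\le|X|+\aleph_0$, so $|X|\ge\operatorname{non}(\mathcal E)$. Fix any map $r:X\to[0,1]$ with $r(X)\notin\mathcal E$. For $n\ge1$, colour $X$ with finitely many colours by
$$
c_n(x)=\lfloor n^2r(x)\rfloor .
$$

**The extension.** Choose $T_n\subseteq F$ with $|T_n|\le n$ such that every point of $F$ is within distance $1/n$ of $T_n$. Let $N_n$ be the set of all $(t,u,1/n)\in Z$ such that $t\in T_n$ and, on $X\cap[t-\frac1n,t+\frac1n]$, the sign $u(x)$ depends only on the colour $c_n(x)$. Each $N_n$ is finite and nonempty. Put
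$$
L=K\cup\bigcup_{n\ge1}N_n .
$$
The set $L$ contains the whole level $0$ and has only finitely many points above any positive level. So it is closed in $Z$ and is a countable discrete extension of $K$.

**Counting colours.** Suppose that $E:C(K)\to C(L)$ is an extension operator. Put $g_x=E(e_x|_K)$ and
$$
X_n=\{x\in X:\ |g_x-e_x|<\tfrac12\text{ on }N_n\}.
$$
The set $\{z\in L:|g_x(z)-e_x(z)|\ge\frac12\}$ is compact and misses $K$, so it is finite. Hence
$$
\text{each }x\in X\text{ belongs to }X_n\text{ for all large }n. \tag{1}
$$
We claim that
$$
|c_n(X_n)|\le4\|E\|\,n. \tag{2}
$$

Fix $t\in T_n$. Let $x_1<\dots<x_m$ be points of $X_n\cap[t-\frac1n,t+\frac1n]$ with distinct colours, and put
$$
f=\sum_{i=1}^m(-1)^ie_{x_i}|_K .
$$
At each point of $K$ the sequence $e_{x_1},\dots,e_{x_m}$ changes sign at most once, so $\|f\|\le2$. Since the colours are distinct, some $z\in N_n$ has $e_{x_i}(z)=(-1)^i$ for all $i$. Therefore
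$$
\frac m2\le\sum_{i=1}^m(-1)^ig_{x_i}(z)=Ef(z)\le2\|E\|.
$$
So $X_n$ has at most $4\|E\|$ colours within distance $1/n$ of each $t\in T_n$. This proves (2).

**Conclusion.** Let $H_n$ be the union of the intervals $[j/n^2,(j+1)/n^2]$ over $j\in c_n(X_n)$. It is closed and contains $r(X_n)$. By (2), its measure is at most $4\|E\|/n$. By (1),
$$
r(X)\subseteq\bigcup_{k\ge1}\ \bigcap_{n\ge k}H_n ,
$$
which is a countable union of closed null sets. This contradicts $r(X)\notin\mathcal E$. ∎

*Remark.* This includes [4, Theorem 6.1], which asks for a zero-dimensional compact line of any given weight $\kappa\ge\operatorname{non}(\mathcal E)$ with such an extension. For $\kappa\le2^{\aleph_0}$, take $F=[0,1]$ and $X$ dense of size $\kappa$. For larger $\kappa$, append the ordinal interval $[0,\kappa]$ as a clopen piece to both spaces of one such example.

## 3. Proof of Theorem 3

We use Pawlikowski's characterization [7, Lemma 2.2], in the form given in [2, Corollary 1.7].

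> The cardinal $\operatorname{non}(\mathcal{NA})$ is the least size of a set $R$, contained in some product $\prod_nB_n$ of finite sets, with the following property. There are no sets $S_n\subseteq B_n$ with $|S_n|\le n^2$ such that every $\rho\in R$ satisfies $\rho(n)\in S_n$ for all large $n$.

Take such an $R$ of least size. If $w(K)\ge\operatorname{non}(\mathcal{NA})$, then $|X|\ge|R|$, so there is a surjection $x\mapsto\rho_x$ of $X$ onto $R$. Build $L$ as in Section 2, with the colourings $c_n(x)=\rho_x(n)$.

Suppose that an extension operator $E$ exists. The construction and the proofs of (1) and (2) used only that each $c_n$ has finite range, so both statements hold. Put $S_n=c_n(X_n)$ for $n\ge4\|E\|$, and $S_n=\emptyset$ otherwise. By (2), $|S_n|\le n^2$. By (1), every $\rho_x$ satisfies $\rho_x(n)\in S_n$ for all large $n$. This contradicts the choice of $R$. ∎

## 4. Proof of Theorem 2

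Let $K$ be any compact line, with least point $\alpha$. We identify $C(K)^*$ with the regular signed Borel measures on $K$. An *integer measure* is a finite linear combination of Dirac measures with integer coefficients.

Let $D$ be the set of continuous nonincreasing functions $K\to[0,1]$. If $a<b$ in $K$, some $f\in D$ has $f(a)=1$ and $f(b)=0$. Indeed, take a continuous $g:K\to[0,1]$ with $g=1$ on $[\alpha,a]$ and $g(b)=0$, and put $f(x)=\min_{y\le x}g(y)$.

The following lemma uses the familiar device of rounding with a random shift, a form of the coarea formula.

**Lemma.** *For every $\mu\in C(K)^*$ and $0<\gamma<\frac14$ there is an integer measure $\nu$ such that*
$$
(1-4\gamma)\|\nu\|\le\|\mu\|\qquad\text{and}\qquad|\nu(f)-\mu(f)|\le1-\gamma\quad\text{for all }f\in D .
$$

*Proof.* By regularity, $G(x)=\mu([\alpha,x])$ is right-continuous. Put $x_0=\alpha$. As long as some $x>x_j$ satisfies $|G(x)-G(x_j)|\ge\gamma$, let $x_{j+1}$ be the least such $x$; it exists by right-continuity. The process stops after at most $\|\mu\|/\gamma$ steps.

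Put $a_{-1}=0$ and $a_j=G(x_j)$. For $0\le s<1$ define
$$
\nu_s=\sum_{j\ge0}\bigl(\lfloor a_j+s\rfloor-\lfloor a_{j-1}+s\rfloor\bigr)\,\delta_{x_j}.
$$
The floor function is monotone and $\int_0^1\lfloor a+s\rfloor\,ds=a$, so
$$
\int_0^1\|\nu_s\|\,ds=\sum_{j\ge0}|a_j-a_{j-1}|\le\|\mu\| .
$$
Hence some $s\in[2\gamma,1-2\gamma]$ satisfies $(1-4\gamma)\|\nu_s\|\le\|\mu\|$. Take $\nu=\nu_s$.

Given $x\in K$, let $j$ be the last index with $x_j\le x$. Then $\nu([\alpha,x])=\lfloor a_j+s\rfloor$ is within $1-2\gamma$ of $a_j$, and $a_j$ is within $\gamma$ of $G(x)$. Thus $|(\nu-\mu)([\alpha,x])|\le1-\gamma$. For $f\in D$ we have
$$
(\nu-\mu)(f)=\int_0^1(\nu-\mu)(\{f\ge y\})\,dy ,
$$
and each set $\{f\ge y\}$ is empty or of the form $[\alpha,x]$. The second inequality follows. ∎

*Proof of Theorem 2.* Let $p$ be the largest odd integer with $p\le\|E\|$. Choose $0<\gamma<\frac14$ with $\|E\|<(1-4\gamma)(p+2)$. The set
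$$
A=\{z\in L:|E1(z)-1|\ge\gamma\}
$$
is closed and misses $K$. Put $\nu_z=\delta_z$ for $z\in K$, and $\nu_z=\delta_\alpha$ for $z\in A$. For every other $z\in L$, obtain $\nu_z$ by applying the lemma to the functional $f\mapsto Ef(z)$. Then $\|\nu_z\|<p+2$ for all $z$, and
$$
|\nu_z(f)-Ef(z)|\le1-\gamma\qquad(z\in L\setminus A,\ f\in D). \tag{3}
$$

Taking $f=1$ in (3) gives $|\nu_z(K)-1|<1$ for $z\notin A$. So every $\nu_z$ has total mass $1$. The norm of an integer measure has the same parity as its total mass. Hence each $\|\nu_z\|$ is odd and at most $p$.

We show that $z\mapsto\nu_z$ is weak\* continuous. Only the points $t\in K$ need checking. The integer measures of norm at most $p$ form a weak\* compact set, being a continuous image of $(\{-1,0,1\}\times K)^p$. It therefore suffices to show that, for a net $z_i\to t$, every cluster point $\nu$ of $(\nu_{z_i})$ in this set equals $\delta_t$.

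Eventually $z_i\notin A$, and $Ef(z_i)\to f(t)$. So (3) gives
$$
|(\nu-\delta_t)(f)|\le1-\gamma\qquad(f\in D).
$$
If the integer measure $\nu-\delta_t$ were nonzero, we could choose $f\in D$ equal to $1$ at its leftmost atom and to $0$ at its other atoms. Then $(\nu-\delta_t)(f)$ would be a nonzero integer, a contradiction. Hence $\nu=\delta_t$.

Thus $E'f(z)=\nu_z(f)$ defines an extension operator. Its norm is $\max_z\|\nu_z\|$, an odd integer at most $p\le\|E\|$. ∎

If $\|E\|<3$, every $\nu_z$ is a Dirac measure, so the proof produces a retraction of $L$ onto $K$. This recovers [4, Theorem 3.2] as well.
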